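# Probability of Metastability in Random Energy Landscapes above the Glass Transition and a Universal Law for Rare Saddles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an $N$-dimensional Gaussian landscape in a quadratic well of strength $\mu>\mu_c$, the mean number $N_{tot}$ of stationary points is known to tend to one. We determine how often, and in what way, a sample deviates from $N_{tot}=1$. For every fixed $k$ we prove that the probability of a saddle of index $k$ equals the mean number of such saddles, up to an exponentially small relative error, and we evaluate it with its prefactor. In particular $\mathrm{Prob}(N_{tot}>1)\sim AN^{-3/2}e^{-Nc}$, where $A$ and $c$ depend only on $\mu/\mu_c$, and on this event $N_{tot}=3$ with overwhelming probability. Given a saddle of index $k$, the whole set of stationary points converges to that of a parameter-free random quartic polynomial in $k$ variables.

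---

How many minima and saddles a random function of many variables has is a basic question in the theory of glasses, of pinned elastic objects and of non-convex optimisation. A standard model for it is

$$
\mathcal H(x)=\frac{\mu}{2}|x|^2+V(x),\qquad \langle V(x)V(x')\rangle=Nf\!\left(\frac{|x-x'|^2}{2N}\right),\tag{1}
$$

with $V$ a centred Gaussian field on $\mathbb R^N$. By Schoenberg's theorem, a covariance admissible in every dimension is, up to an additive constant, $f(s)=\int_{(0,\infty)}e^{-\kappa s}\nu(d\kappa)$. We assume only that $\nu\neq0$ and that $f_j=\int\kappa^j\nu(d\kappa)$ is finite for $j\le6$, which makes $V$ a $C^5$ function. Let $N_k$ be the number of stationary points of index $k$, that is, with $k$ unstable directions, and let $N_{tot}=\sum_kN_k$.

Fyodorov [1] expressed $\langle N_{tot}\rangle$, for every $N$, through the eigenvalue density of the Gaussian Orthogonal Ensemble (GOE). He found that the complexity $\lim N^{-1}\ln\langle N_{tot}\rangle$ is positive below $\mu_c=\sqrt{f_2}$ and zero above it. Mean counts were later resolved by index [2], computed in the critical window [3], and extended to anisotropic wells and elastic manifolds [4]. Typical counts in the complex phase have been studied by replicas [5].

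For $\mu>\mu_c$ it is known that $\langle N_{tot}\rangle\to1$, so that the stationary point is typically unique [6,7]; see [8] for spherical analogues. The exponential rates of the means $\langle N_k\rangle$ were computed in [9]. These first-moment results bound the probability of a second minimum only from above. They do not exclude that the mean comes from far rarer samples with very many saddles, and they do not describe the exceptional samples.

In this paper we pass from the mean of $N_{tot}$ to its law, for all $\mu>\mu_c$ and all covariances as above. Choose the unit of energy so that $f_2=1$, and fix $m=\mu/\mu_c>1$ and $k\ge1$. Define

$$
\theta=\frac{\sqrt{m^2+k(k+2)}-m}{k}\in(0,1),\qquad \beta=\frac{\theta^{-1}-\theta}{2},\qquad c_k=\frac{k(k+2)}{2}\beta^2+\ln(m\theta^{k+1}),\tag{2}
$$

$$
A_k=\frac{2^{(k^2+1)/2}\,L_k\;\theta^{k(3k+5)/2}}{k!\,\pi^{k/2}(1-\theta^2)^{3k(k+2)/2}\sqrt{k+2+k\theta^2}},\qquad L_k=\prod_{j=1}^k\frac{\Gamma(\frac{j+3}2)\,\Gamma(1+\frac j2)}{\Gamma(\frac32)}.\tag{3}
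$$

Below, $\eta>0$ is a constant independent of $N$ which may decrease from line to line. We prove three statements as $N\to\infty$.

**(A)** The mean number of saddles of index $k$ is the probability of having exactly one:

$$
\mathrm{Prob}(N_k=1)=\langle N_k\rangle\,[1+O(e^{-\eta N})],\qquad \langle N_k\rangle\sim A_k\,N^{-k(k+2)/2}e^{-Nc_k}.\tag{4}
$$

Hence $\mathrm{Prob}(N_k\ge2)$ is exponentially smaller than $\mathrm{Prob}(N_k=1)$.

**(B)** The number $N_{tot}$ is odd, and

$$
\mathrm{Prob}(N_{tot}=3)=\frac{\langle N_{tot}\rangle-1}{2}\,[1+O(e^{-\eta N})],\qquad \frac{\mathrm{Prob}(N_{tot}\ge5)}{\mathrm{Prob}(N_{tot}=3)}=O(e^{-\eta N}).\tag{5}
$$

The finite-$N$ formula of [1] therefore gives the probability of metastability to all orders in $1/N$. To leading order, with $\theta=\sqrt{m^2+3}-m$,

$$
\mathrm{Prob}(N_{tot}>1)\sim\frac{2\theta^4\,N^{-3/2}}{\sqrt{\pi(3+\theta^2)}\,(1-\theta^2)^{9/2}}\exp\Big\{-N\Big[\tfrac38(\theta^{-1}-\theta)^2+\ln(m\theta^2)\Big]\Big\}.\tag{6}
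$$

**(C)** Consider the random polynomial on $\mathbb R^k$

$$
R_k(t)=-\tfrac12\,t\cdot Et+\tfrac16\,T(t)+\tfrac{k+4}{8}\,|t|^4.\tag{7}
$$

Here $E$ is a positive definite matrix with density proportional to $\det E\;e^{-\mathrm{Tr}E}$. The cubic form $T$ is independent of $E$ and centred Gaussian, with $\langle T(t)T(t')\rangle=9|t|^2|t'|^2\,t\cdot t'+6(t\cdot t')^3$.

Condition on $N_k\ge1$. Let $x_*$ be the saddle of index $k$, and let the columns of $U$ be a uniformly random orthonormal basis of its unstable subspace. As $x$ runs over *all* stationary points of $\mathcal H$, the set of triples

$$
\Big(\beta\sqrt{f_3}\;U^{T}(x-x_*),\ \ N\beta^3f_3\,[\mathcal H(x)-\mathcal H(x_*)],\ \ \text{index of }x\Big)
$$

converges in law to the set of triples $(t,R_k(t),\text{index of }t)$ over the stationary points of $R_k$. The components of $x-x_*$ orthogonal to $U$ tend to zero. In particular, the conditional law of $N_{tot}$ has a limit that depends on neither $f$ nor $\mu$.

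The proof has three parts. We compute $\langle N_k\rangle$, we show that a saddle of index $k$ has no close neighbour of the same index, and we exclude distant stationary points. The last part uses the two-point Kac–Rice method, developed for spherical spin glasses in [10]; the new input there is inequality (23). An agreement between a mean and a probability as precise as (4) is familiar from high excursions in fixed dimension [11].

We begin with a weighted form of the determinant formula of [1]. Put $h_x(z)=\mathcal H(x+z)-\mathcal H(x)-z\cdot\nabla\mathcal H(x)$, $h=h_0$ and $M=\nabla^2h(0)=m+\nabla^2V(0)$. For any functional $\Psi\ge0$,

$$
\Big\langle\sum_{x:\,\nabla\mathcal H(x)=0}\Psi(h_x)\Big\rangle=m^{-N}\big\langle|\det M|\,\Psi(h)\big\rangle.\tag{8}
$$

Indeed, by translation invariance of $V$, the corresponding sum over the solutions of $\nabla\mathcal H(x)=w$ has a law independent of $w$. Integrate its mean over $w$ in a unit cube $Q$. The area formula gives $\int dx\,\langle\mathbf 1\{mx+\nabla V(0)\in Q\}|\det M|\Psi(h)\rangle$, which is the right side of (8).

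The same invariance and Sard's theorem show that almost surely all stationary points are nondegenerate. Since $\nabla V$ grows sublinearly, $\nabla\mathcal H$ points outwards on large spheres. Thus $\sum_j(-1)^jN_j=1$, that is,

$$
N_{tot}=1+2(N_1+N_3+\cdots).\tag{9}
$$

Let $W_n$, with $N-n$ fixed, be the $n\times n$ GOE matrix with density proportional to $e^{-N\mathrm{Tr}W^2/4}$ and eigenvalues $w_1\ge w_2\ge\cdots$. As in [1], $M=\lambda-W_N$, where $\lambda$ is an independent Gaussian variable of mean $m$ and variance $1/N$.

Let $\rho_{sc}$ be the semicircle law on $[-2,2]$ and $\Phi(\lambda)=\int\ln|\lambda-x|\,\rho_{sc}(dx)$. This function is 1-Lipschitz, and $\Phi'=\lambda/2$ on $[-2,2]$. For $\lambda=\vartheta+\vartheta^{-1}$ with $0<\vartheta\le1$ we have $\Phi=\vartheta^2/2-\ln\vartheta$ and $\Phi'=\vartheta$. Set $I(\lambda)=\lambda^2/4-1/2-\Phi(\lambda)$ for $\lambda\ge2$, and $I=0$ otherwise. We use three published facts.

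- **(R1)** For Lipschitz $\psi$ and $\varepsilon>0$, $N^{-1}\mathrm{Tr}\,\psi(W_n)$ is within $\varepsilon$ of $\int\psi\,d\rho_{sc}$ outside an event of probability $e^{-cN^2}$. Moreover $\mathrm{Tr}\,\psi(W_n)$ has Gaussian tails about its mean, uniformly in $N$ [12].
- **(R2)** For fixed $j$ and $y_1\ge\dots\ge y_j$, $\mathrm{Prob}(w_i\ge y_i,\ i\le j)\le\exp\{-N\sum_iI(y_i)+o(N)\}$, uniformly on compact sets. Also $\mathrm{Prob}(\|W_n\|>K)\le e^{-cNK^2}$ for large $K$ [13].
- **(R3)** Let $\psi$ be analytic near $[-2,2]$, with $\psi(2\cos\phi)=\sum_{l\ge0}a_l\cos l\phi$. Then $\mathrm{Tr}\,\psi(W_N)-N\int\psi\,d\rho_{sc}$ is asymptotically Gaussian, with mean $[\psi(2)+\psi(-2)]/4-a_0/2$ and variance $\frac12\sum_lla_l^2$. The convergence is joint and locally uniform for analytic families of $\psi$ [14].

The variable $n^{-1}\mathrm{Tr}W_n$ is Gaussian with variance $O(N^{-2})$. Hence the probability bounds in (R1) and (R2) hold also for the traceless part of $W_n$. Applying (R1) on a finite net of values of $\lambda$, we have outside an event of probability $e^{-cN^2}$

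$$
\prod_i\max(|\lambda-w_i|,\varepsilon)\le e^{N[\Phi(\lambda)+C\varepsilon]}\qquad\text{for all }|\lambda|\le K.\tag{10}
$$

Call a quantity *negligible* if it is $O(e^{-N(c_k+\eta)})$. Since $\langle\det^2M\rangle\le e^{CN}$, the Cauchy–Schwarz inequality shows that any event of probability $e^{-LN}$, with $L$ large, contributes negligibly to (8). In particular we may keep $|\lambda|$ and $\|W_N\|$ bounded.

By (10) and (R2), the part of (8) with given $\lambda$ and $w_i\ge y_i$ is at most $\exp N[F_0(\lambda)-\sum_iI(y_i)+o(1)]$, where

$$
F_j(\lambda)=\Phi(\lambda)-\tfrac12(\lambda-m)^2-\ln m-jI(\lambda).\tag{11}
$$

The function $F_j$ increases for $\lambda\le2$. For $\lambda\ge2$ it is strictly concave, with $F_j'=m-\vartheta^{-1}-\frac j2(\vartheta^{-1}-\vartheta)$, which is positive at $\lambda=2$. So $F_k$ has a unique maximum, at $\lambda_k=\theta+\theta^{-1}>2$. Substitution gives

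$$
m=\theta+(k+2)\beta,\qquad I'(\lambda_k)=\beta,\qquad F_k(\lambda_k)=-c_k,\qquad -F_k''(\lambda_k)=\frac{k+2+k\theta^2}{2(1-\theta^2)}.
$$

Since $I>0$ beyond $2$ and $\max F_0=0$, we have $0<c_1<c_2<\dots<-F_0(2)$.

It follows that the mean number of stationary points of index greater than $k$ is negligible. So is the mean number whose Hessian has normalised trace at most $2$, or norm at least $K$ for a large constant $K$. For any $0<\varepsilon<g:=(\lambda_k-2)/3$, the same bound shows that only a negligible part of $\langle N_k\rangle$ comes from outside the event

$$
|\lambda-\lambda_k|<\varepsilon,\qquad\lambda<w_k\le w_1<\lambda+\varepsilon,\qquad w_{k+1}<2+\varepsilon.\tag{12}
$$

To evaluate the main part, separate the top $k$ eigenvalues $y_1,\dots,y_k$ in the GOE joint density. Let $\Delta$ be the Vandermonde determinant and $Z_n=\int|\Delta(w)|e^{-N|w|^2/4}d^nw$. The contribution of (12) is

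$$
\binom Nk\frac{Z_{N-k}}{Z_N\,m^N}\sqrt{\frac N{2\pi}}\int_{|\lambda-\lambda_k|<\varepsilon}\!\!d\lambda\;e^{-\frac N2(\lambda-m)^2}\int_{(\lambda,\lambda+\varepsilon)^k}\!\!dy\;|\Delta(y)|\prod_{i=1}^k(y_i-\lambda)e^{-\frac N4y_i^2}\;\mathcal D_N.\tag{13}
$$

Here $\mathcal D_N=\langle\prod_{i=0}^k\det(y_i-W_{N-k});\ w_1<2+\varepsilon\rangle$ and $y_0=\lambda$. Mehta's integral [15] and Stirling's formula give $Z_n/Z_{n-1}\sim2\sqrt{2\pi N}\,e^{-N/2}$.

In $\mathcal D_N$ we may replace $\ln(y-x)$ by the Lipschitz function $\ln(y-\min(x,2+\varepsilon))$. For $y=\vartheta+\vartheta^{-1}$ its coefficients are $a_0=-\ln\vartheta$ and $a_l=-2\vartheta^l/l$. By (R3), the variables $\ln\det(y-W_{N-k})-N\Phi(y)$ are asymptotically Gaussian, with mean $k\ln\vartheta+\frac12\ln(1-\vartheta^2)$ and covariance $-2\ln(1-\vartheta\vartheta')$. The term $k\ln\vartheta$ comes from rescaling the matrix of size $N-k$.

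The Gaussian tails in (R1) make the exponential moments converge. So $\mathcal D_N\exp\{-N\sum_{i=0}^k\Phi(y_i)\}$ converges uniformly to a continuous function. At $y_0=\dots=y_k=\lambda_k$ that function equals $\theta^{k(k+1)}(1-\theta^2)^{-(k+1)(k+1/2)}$.

The exponential factors in (13) now combine into $\exp N[F_0(\lambda)-\sum_{i\ge1}I(y_i)]$. Substitute $y_i=\lambda+E_i/(N\beta)$ and $\lambda=\lambda_k+u/\sqrt N$. Convexity of $I$ and strict concavity of $F_k$ justify dominated convergence. The Laguerre–Selberg integral $\int_{\mathbb R_+^k}|\Delta(E)|\prod_iE_ie^{-E_i}\,dE=L_k$ [15] then gives

$$
\langle N_k\rangle\sim\frac1{k!}\Big(\frac N{8\pi}\Big)^{k/2}\frac{\theta^{k(k+1)}}{(1-\theta^2)^{(k+1)(k+1/2)}}\;\frac{L_k}{(N\beta)^{k(k+3)/2}}\;\frac{e^{-Nc_k}}{\sqrt{-F_k''(\lambda_k)}}.\tag{14}
$$

This is the second formula in (4).

Let $\mathrm{Prob}_*$ be the law of the field weighted by $|\det M|\,\mathbf 1\{\text{index }M=k\}$ and normalised. By (14), an event with a negligible contribution to (8) has $\mathrm{Prob}_*$-probability $O(e^{-\eta N})$. The calculation also shows that under $\mathrm{Prob}_*$ the matrix $-N\beta\,U^TMU$ converges in law to the matrix $E$ of (7). Here $U$ is a random orthonormal basis of the negative eigenspace of $M$.

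We next study the neighbourhood of the saddle under $\mathrm{Prob}_*$. Outside an exponentially unlikely event, (12) gives $M\ge g$ on the orthogonal complement of $U$. For a large constant $K$ we also have

$$
\|\nabla^jh(z)\|\le KN^{1-j/2}\qquad\text{for }|z|\le\sqrt N,\ \ j=2,\dots,5.\tag{15}
$$

To see this, consider the Gaussian process $N^{j/2-1}\partial_v^jV(\sqrt N\zeta)$ on $|\zeta|\le1$, $|v|=1$. Its variance is $O(1/N)$, and it is $O(N^{-1/2})$-Lipschitz in $L^2$ because $f_{j+1}<\infty$. Dudley's bound and the Borell–TIS inequality [16] show that (15) fails with unweighted probability at most $e^{-cNK^2}$. For large $K$ this contributes negligibly to (8).

Write $z=Ut+\xi$ with $\xi\perp U$, and denote orthogonal components by $\perp$. Consider the cylinder $|t|,|\xi|\le r\sqrt N$, with $r$ small in terms of $K$ and $g$. In it the Hessian of $h$ in $\xi$ is at least $g/2$, and $|\nabla_\perp h(Ut)|\le K|t|^2/(2\sqrt N)$. So for each $t$ there is a unique stationary point in $\xi$. It is a minimum $\xi(t)$, with $|\xi(t)|\le K|t|^2/(g\sqrt N)$.

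Put $\varphi(t)=Nh(Ut+\xi(t))$, the Lyapunov–Schmidt reduction of $h$. The stationary points of $h$ in the cylinder correspond to those of $\varphi$, with the same index. Implicit differentiation, in the variables $z/\sqrt N$ and $h/N$, gives $\|\nabla^5\varphi\|\le K'/\sqrt N$, where $K'$ depends only on $K$ and $g$.

For $v=Ut$ set $B_v=\nabla_\perp\partial_v^2V(0)$. The first derivative of $\xi$ at $0$ vanishes, and the second along $t$ is $-M_\perp^{-1}B_v$. Therefore

$$
\nabla^2\varphi(0)=NU^TMU,\qquad\partial_t^3\varphi(0)=N\partial_v^3V(0),\qquad\partial_t^4\varphi(0)=N\big[\partial_v^4V(0)-3B_v\cdot M_\perp^{-1}B_v\big].\tag{16}
$$

The weight defining $\mathrm{Prob}_*$ depends on $M$ only, so the conditional law of the other derivatives given $M$ is unchanged. By (1), the third derivatives are independent of $M$. The form $N\partial^3_{Ut}V(0)$ has exactly the law of $\sqrt{f_3}\,T(t)$. For $|v|=1$ the vector $B_v$ has independent Gaussian components of variance $3f_3/N^2$.

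Further, $\langle\partial_v^4V\,\partial_i\partial_jV\rangle=-f_3N^{-2}(3\delta_{ij}+12v_iv_j)$. Gaussian regression shows that, given $M$, the variable $N\partial_v^4V(0)$ has variance $O(1/N)$ and mean

$$
f_3\Big[\frac{3\,\mathrm{Tr}(M-m)}{N+2}-6\,v\cdot(M-m)v\Big].
$$

By (12) and (R1), outside exponentially unlikely events, the quantities $N^{-1}\mathrm{Tr}M$, $v\cdot Mv$ and $N^{-1}\mathrm{Tr}M_\perp^{-1}$ are arbitrarily close to $\lambda_k$, $0$ and $\theta$ respectively. Apply the Gaussian tail bound to the first term of $\partial_t^4\varphi(0)$ and Bernstein's inequality to the second. For $|t|=1$ this gives

$$
\partial_t^4\varphi(0)\ \to\ \gamma:=3f_3(\lambda_k+m-3\theta)=3(k+4)f_3\beta>0,\tag{17}
$$

and any fixed deviation has $\mathrm{Prob}_*$-probability $O(e^{-\eta N})$. The convergence is uniform on $|t|=1$, since a quartic form in $k$ variables is determined by finitely many values.

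Call a saddle of index $k$ *regular* if $M_\perp\ge g$, (15) holds, and the error in (17) is at most $\gamma/4$. The mean number of irregular saddles is negligible. Now fix $r$ so that also $K'r\le\gamma/4$. For a regular saddle,

$$
\partial_e^4\varphi(t)\ge\gamma/2\qquad\text{for all unit }e\in\mathbb R^k\text{ and }|t|\le r\sqrt N.\tag{18}
$$

Along any chord the second derivative of $\varphi$ is therefore convex. It is negative on a single interval, which contains at most one stationary point. Two saddles of index $k$ would be two nondegenerate maxima of $\varphi$ on one chord. Hence *a regular saddle is the only saddle of index $k$ within distance $r\sqrt N$.*

The same estimates identify the local limit. By (18), the radial derivative of $\varphi$ is at least

$$
\tfrac{\gamma}{12}|t|^3-\tfrac12\|\nabla^3\varphi(0)\|\,|t|^2-\|\nabla^2\varphi(0)\|\,|t|.
$$

So all stationary points of $\varphi$ lie in a ball whose radius is bounded in probability. By (16), (17) and the bound on $\nabla^5\varphi$, the function $\beta^3f_3\,\varphi\big(t/(\beta\sqrt{f_3})\big)$ converges in law to $R_k(t)$ in $C^2$ on compact sets.

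The stationary points of $R_k$ are almost surely nondegenerate. At $t=0$ this is clear. For $t\ne0$ it follows from parametric transversality, because $E\mapsto Et$ is onto and $E$ has a density. Consequently the positions, values and indices of the stationary points in the cylinder converge under $\mathrm{Prob}_*$ as stated in (C).

It remains to exclude distant stationary points. Let $N_{pair}$ count the ordered pairs of stationary points $(x,x')$ such that:

- $|x-x'|>r\sqrt N$;
- $x$ has index at least $k$;
- both Hessians have normalised trace greater than $2$ and norm less than $K$.

We claim that $\langle N_{pair}\rangle$ is negligible. Apply (8), and then the weighted Kac–Rice formula [17] to the Gaussian field $\nabla h(z)=mz+\nabla V(z)-\nabla V(0)$. This gives

$$
\langle N_{pair}\rangle\le m^{-N}\int_{|z|>r\sqrt N}dz\;p_z\,\Big\langle|\det\nabla^2h(0)\,\det\nabla^2h(z)|\;\chi\ \Big|\ \nabla h(z)=0\Big\rangle,\tag{19}
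$$

where $p_z$ is the density of $\nabla h(z)$ at zero and $\chi$ is the indicator of the conditions on the Hessians. Put

$$
s=\frac{|z|^2}{2N}>s_0=\frac{r^2}2,\qquad b=f''(s),\qquad a=\frac1s\int_0^sf''.
$$

Then $0<b<a<1$, the function $a(s)$ decreases, and $a\le f_1/s$.

Write the restrictions of the two Hessians to $z^\perp$ as $\tau_1-W^{(1)}$ and $\tau_2-W^{(2)}$, with $W^{(i)}$ traceless. Each $W^{(i)}$ is distributed as the traceless part of $W_{N-1}$. By invariance under the orthogonal maps fixing $z$, these matrices are independent of $(\nabla h(z),\tau_1,\tau_2)$.

For the same reason, the transverse part of $\nabla h(z)$ is independent of $(X,\tau_1,\tau_2)$, where $X=z\cdot[\nabla V(z)-\nabla V(0)]/|z|^2$. Its components have variance $2sa$. The longitudinal condition is $X=-m$. Differentiating (1), the centred vector $(X,\tau_1-m,\tau_2-m)$ has covariance $\mathsf C/N$, where

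$$
\mathsf C=\begin{pmatrix}a+2b&b&b\\ b&\omega&b\omega\\ b&b\omega&\omega\end{pmatrix},\qquad\omega=\frac{N+1}{N-1},\qquad\det\mathsf C\ge(1-b)\,a.\tag{20}
$$

When $\chi=1$ we have $2-O(1/N)\le\tau_i\le K$. By interlacing, $W^{(1)}$ has at least $k-1$ eigenvalues above $\tau_1$. Interlacing and the norm bound also show that each full determinant is at most a constant times the product in (10) for its transverse block. Given $\tau_1,\tau_2$, the average in (19) is thus at most

$$
\exp N\big[\Phi(\tau_1)+\Phi(\tau_2)-(k-1)I(\tau_1)+o(1)\big],
$$

uniformly in $s$. The exceptional event of (10) adds only $K^{2N}e^{-cN^2}$, which is absorbed.

The volume element, the transverse density and the factor $|z|^{-1}$ from the definition of $X$ combine into $e^{N/2+o(N)}a^{-(N-1)/2}\,ds/s$. To bound the density of $(X,\tau_1,\tau_2)$, use $-\frac12y\cdot\mathsf C^{-1}y\le\frac12v\cdot\mathsf Cv-v\cdot y$ with $v=(-\rho,u_1,u_2)$. We obtain

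$$
\langle N_{pair}\rangle\le\int_{s_0}^\infty\frac{ds}s\,\exp N\Big[o(1)+\sup_{\tau_1,\tau_2\in[2,K]}\big\{S-(k-1)I(\tau_1)\big\}\Big],\tag{21}
$$

$$
\begin{aligned}
S&=\Phi(\tau_1)+\Phi(\tau_2)-\ln m+\tfrac12-\tfrac12\ln a+\Lambda,\\
\Lambda&=\tfrac12a\rho^2-m\rho+b(\rho-u_1)(\rho-u_2)+\sum_{i=1,2}\big[\tfrac12u_i^2-u_i(\tau_i-m)\big].
\end{aligned}\tag{22}
$$

The parameters $\rho,u_1,u_2$ may depend on $s,\tau_1,\tau_2$. Provided the $u_i$ stay bounded, replacing $\omega$ by $1$ and $\tau_i$ by $\max(\tau_i,2)$ affects only the uniform $o(1)$ term.

The central point is that these parameters can always be chosen so that

$$
S\le F_1\big(\min(\tau_1,\tau_2)\big)-D(a),\qquad D(a)=(1-a)\Big[\frac1{6a}+\frac4{3(3+a)}\Big]+\frac12\ln a.\tag{23}
$$

To prove this we may assume $\tau_1\le\tau_2$, since $S$ is symmetric in the labels. Set

$$
\delta=m-1,\qquad\bar\tau=\frac{\tau_1+\tau_2}2=2+\ell,\qquad d=\frac{\tau_2-\tau_1}2,\qquad Y=3\bar\tau-2m=4+3\ell-2\delta,
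$$

so that $\delta,\ell,d\ge0$. Choose

$$
u=\frac Y{3+a},\qquad\rho=\frac{m+2au}{3a},\qquad\sigma=\tfrac12\max\big(\delta-\tfrac34\ell,\,0\big),\qquad u_1=u-\sigma,\qquad u_2=u+\sigma.
$$

The coefficient of $b$ in $\Lambda$ is $(\rho-u)^2-\sigma^2$. It is non-negative: this is trivial if $\sigma=0$, and otherwise $2m-\bar\tau=2\delta-\ell>0$, so that

$$
\rho-u=\frac{m(1+a)-a\bar\tau}{a(3+a)}\ge\frac{2\delta-\ell}4\ge\sigma.
$$

We may therefore increase $b$ to $a$, which gives

$$
\Lambda\le-\frac{m^2}{6a}-\frac{Y^2}{3(3+a)}+(1-a)\sigma^2-2\sigma d.
$$

Let $G(\lambda)=-\frac12(\lambda-m)^2-\frac14\lambda^2$. Then $F_1=2\Phi+G+\frac12-\ln m$ on $[2,\infty)$, and $G(\bar\tau)=-m^2/6-Y^2/12$. Hence

$$
\begin{aligned}
S-F_1(\tau_1)\le{}&\big\{\Phi(\tau_2)-\Phi(\tau_1)+G(\bar\tau)-G(\tau_1)-2\sigma d\big\}\\
&-(1-a)\Big\{\frac{m^2}{6a}+\frac{Y^2}{12(3+a)}-\sigma^2\Big\}-\frac12\ln a.
\end{aligned}
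$$

In the first brace, $\Phi(\tau_2)-\Phi(\tau_1)\le2d$ and $G(\bar\tau)-G(\tau_1)=d\,[m-\frac34(\bar\tau+\tau_1)]$. Since $\tau_1\ge2$, this brace is at most $d(\delta-\frac34\ell-2\sigma)\le0$. The second brace exceeds the square bracket in (23) by

$$
\frac{\delta(1-a)}{a(3+a)}+\frac{2\ell}{3+a}+\frac{\delta^2}{6a}+\frac{(3\ell-2\delta)^2}{12(3+a)}-\sigma^2
\ \ge\ \frac{\delta^2}6+\frac{(3\ell-2\delta)^2}{48}-\frac{(\delta-\frac34\ell)^2}4=\frac{\ell\delta}8+\frac{3\ell^2}{64}\ge0.
$$

This proves (23).

Because $I$ is non-decreasing, (23) bounds the supremum in (21) by $\max F_k-D(a)=-c_k-D(a)$. Moreover,

$$
D(1)=0,\qquad D'(a)=-\frac{(1-a)^2(3-a)}{2a^2(3+a)^2}<0\quad(0<a<1),\qquad D(a)\sim\frac1{6a}\quad(a\to0).
$$

So $D(a(s))\ge D(a(s_0))>0$, and $D(a(s))$ grows at least linearly in $s$. Therefore $\langle N_{pair}\rangle\le\exp\{-N[c_k+D(a(s_0))-o(1)]\}$, which is negligible as claimed.

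We can now assemble the results. Call a saddle of index $k$ *good* if it is regular, its Hessian has normalised trace greater than $2$ and norm less than $K$, and it is not the first member of a pair counted by $N_{pair}$. The mean number of saddles of index $k$ that are not good is negligible.

Two good saddles would lie within distance $r\sqrt N$ of each other, which (18) forbids. The number $N_{good}$ of good saddles is thus $0$ or $1$. Both $\langle N_k\rangle-\mathrm{Prob}(N_{good}=1)$ and $\mathrm{Prob}(N_k\ne N_{good})$ are then negligible. Together with (14), this proves (A).

Statement (B) follows from (A) with $k=1$, from (9), and from the fact that the mean number of stationary points of index at least $2$ is exponentially smaller than $\langle N_1\rangle$.

For (C), formula (8) and statement (A) show that the conditional law of $h_{x_*}$ is within $O(e^{-\eta N})$ of $\mathrm{Prob}_*$ in total variation. Outside an event of negligible probability, every stationary point has a Hessian with normalised trace greater than $2$ and norm less than $K$. On the complement of that event, if $x_*$ is good, all stationary points lie within $r\sqrt N$ of $x_*$, and hence in its cylinder. Their limit there was identified above, and (C) follows.

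Two features of the rates deserve comment. As $m\downarrow1$,

$$
c_k\sim\frac{k(k+2)}{3(k+1)^2}\,(m-1)^3,
$$

so $c_1\sim(m-1)^3/4$, in agreement with the width $N^{-1/3}$ of the window found in [3]. As $k\to\infty$, $c_k$ increases to $m^2/2-2m+3/2+\ln m$. This is minus the complexity of minima [2], continued from $m<1$ to $m>1$. Our estimates are for fixed $m>1$ and fixed $k$; they are not uniform in the critical window and do not address $\mu<\mu_c$.

In summary, throughout the phase of zero complexity we have obtained the sharp asymptotic probability that the landscape (1) has more than one stationary point, and that it has a saddle of any given index. These probabilities depend on the covariance only through $\mu_c$. When a second minimum appears, it does so through a single double well, with minima a distance of order one apart and a barrier of order $1/N$. That double well, and its analogue for every index, follow the universal law (7).

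---

[1] Y. V. Fyodorov, Phys. Rev. Lett. **92**, 240601 (2004).

[2] A. J. Bray and D. S. Dean, Phys. Rev. Lett. **98**, 150201 (2007); Y. V. Fyodorov and I. Williams, J. Stat. Phys. **129**, 1081 (2007).

[3] Y. V. Fyodorov and C. Nadal, Phys. Rev. Lett. **109**, 167203 (2012); J. Grela and B. A. Khoruzhenko, arXiv:2106.01245.

[4] Y. V. Fyodorov and P. Le Doussal, arXiv:1908.09217; G. Ben Arous, P. Bourgade and B. McKenna, Commun. Pure Appl. Math. **77**, 1302 (2024).

[5] B. Lacroix-A-Chez-Toine, P. Le Doussal and V. Ros, arXiv:2611.08324.

[6] Y. V. Fyodorov, Markov Process. Related Fields **21**, 483 (2015).

[7] H. Xu and Q. Zeng, arXiv:2210.15254.

[8] D. Belius, J. Černý, S. Nakajima and M. A. Schmidt, J. Stat. Phys. **186**, 12 (2022); B. Huang and M. Sellke, arXiv:2308.09677.

[9] A. Auffinger and Q. Zeng, arXiv:2206.13834. For the spherical model see A. Auffinger, G. Ben Arous and J. Černý, arXiv:1003.1129.

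[10] E. Subag, Ann. Probab. **45**, 3385 (2017); A. Auffinger and J. Gold, arXiv:2007.09269.

[11] J. Taylor, A. Takemura and R. J. Adler, Ann. Probab. **33**, 1362 (2005).

[12] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge, 2010), Secs. 2.1 and 2.3.

[13] G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields **120**, 1 (2001); F. Gamboa, J. Nagel and A. Rouault, arXiv:1407.1384, Sec. 4.1.

[14] K. Johansson, Duke Math. J. **91**, 151 (1998); Z. D. Bai and J. Yao, Bernoulli **11**, 1059 (2005).

[15] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004), Ch. 17.

[16] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Theorems 1.3.3 and 2.1.1.

[17] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Theorems 6.2 and 6.4.
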